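# A completeness theorem for modified realizability subtoposes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which theories of arithmetic in all finite types hold in a subtopos of the modified realizability topos. They are exactly those that hold in some topos satisfying the ω-rule for negations and transfinite induction along primitive recursive well-founded relations. Each such theory is realized relative to a single multivalued oracle on the natural numbers, and dependent choice can be carried over to the entire subtopos. In particular, oracles reproduce the finite-type theory of every nondegenerate Grothendieck topos. We also prove that every subtopos of the function realizability topos has the same finite-type theory as a subtopos of the effective topos. Hence the effective topos has a nondegenerate subtopos satisfying Brouwer's intuitionistic analysis and dependent choice.

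## 1. Introduction

### 1.1. Summary

An oracle determines a Lawvere–Tierney (LT) topology, and therefore a model of intuitionistic mathematics. This goes back to Hyland [Hyl82] for Turing oracles and the effective topos $\mathrm{Eff}$. Lee–van Oosten [LvO13], Kihara [Kih23] and Ahman–Bauer [AB26] developed it into a description of all subtoposes of $\mathrm{Eff}$ by oracle computations.

Kajikawa–Kaku–Kihara–Nakata [KKKN26] brought the method to Grayson's modified realizability topos $\mathrm{Mod}$, where Markov's principle $\mathbf{MP}$ fails. With suitable oracles they separated the hierarchies below $\mathbf{WLEM}$, $\mathbf{LLPO}$ and $\mathbf{MP}$. They propose as a next goal to obtain realizability separations that keep dependent choice, as the models of Hendtlass–Lubarsky [HL16] do.

These constructions need a new oracle and a new computability argument for each theory. Behind them lies a general question: **which theories can be realized by an oracle at all?** We answer it for arithmetic in all finite types, both with and without dependent choice.

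All toposes below have a natural numbers object $N$. A **finite-type sentence** is a first-order sentence in $0$, successor, application and equality, whose sorts are generated from $N$ by exponentiation. This language expresses $\mathbf{MP}$, $\mathbf{MP}^\vee_n$ and $\mathbf{LLPO}_n$, as well as the usual schemata of choice, continuity, bar induction and Church's thesis. By $\mathbf{DC}$ we always mean the unrestricted principle: for every object $X$ and every total relation $R$ on $X$,
$$\forall x\in X\ \exists f\in X^N.\ f(0)=x\land\forall n\,R(f(n),f(n+1)).$$
A relation $\lhd$ on an object $X$ is **inductive** if the topos satisfies
$$\forall P\subseteq X.\ \big[\forall x\,((\forall y\lhd x.\ y\in P)\to x\in P)\big]\to\forall x.\ x\in P.$$

**Definition 1.1.** A nondegenerate elementary topos is **standard** if:

- (S1) every nonzero subobject of $N$ has nonzero intersection with some numeral;
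- (S2) every well-founded primitive recursive relation on $\omega$ is inductive on $N$.

Every nondegenerate Grothendieck topos and every realizability topos is standard. Write $\mathrm{Mod}_F$ and $\mathrm{Eff}_F$ for the subtoposes induced by an oracle $F$.

**Theorem 1.2.** *For a set $\Theta$ of finite-type sentences, the following are equivalent.*

1. *$\Theta$ holds in $\mathrm{Mod}_F$ for some potted problem $F\colon{\subseteq}\,\omega\rightrightarrows\omega$.*
2. *$\Theta$ holds in some nondegenerate subtopos of $\mathrm{Mod}$.*
3. *$\Theta$ holds in some standard topos.*

*The items remain equivalent if the topos in each is also required to satisfy $\mathbf{DC}$.*

This fails for $\mathrm{Eff}$, since all its subtoposes satisfy $\mathbf{MP}$. Nevertheless, the same construction applies to a large class of toposes. Let $K_2$ be Kleene's second algebra.

**Theorem 1.3.** *Let $\mathcal E$ be a nondegenerate subtopos of $\mathrm{RT}(K_2)$, or more generally an ample topos (Definition 3.2). There is $F\colon{\subseteq}\,\omega\rightrightarrows\omega$ such that $\mathrm{Eff}_F$ and $\mathcal E$ satisfy the same finite-type sentences. If $\mathcal E$ satisfies $\mathbf{DC}$, so does $\mathrm{Eff}_F$.*

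Section 6.4 draws three consequences.

- **A.** The finite-type sentences valid in all subtoposes of $\mathrm{Mod}$ have a complete infinitary axiomatization, and they form a $\Pi^1_1$-complete set.
- **B.** Number realizability relative to one oracle can validate $\mathbf{DC}$ together with the Kleene–Vesley axioms, including the fan theorem, which $\mathrm{Eff}$ refutes.
- **C.** Questions 1 and 2 of [KKKN26] have negative answers.

*Remark.* Theorem 1.2 cannot be extended to sentences that quantify over truth values. The only nondegenerate Boolean subtopos of $\mathrm{Mod}$ is the double negation subtopos, whereas there are Boolean Grothendieck toposes satisfying $\mathrm{CH}$ and others satisfying $\neg\mathrm{CH}$. For a schema such as $\mathbf{WLEM}_n$, our theorems transfer its finite-type instances.

The oracle gives generic numerical names to the global elements of a countable topos $\mathcal E$, and performs the operations of $\mathcal E$ on these names. The difficulty is to show that no program can exploit the names to construct something that $\mathcal E$ lacks. We do this by simulating programs inside $\mathcal E$.

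Several ingredients have precedents. Goodman [Goo78] and Beeson [Bee79] used generic oracles to make arithmetical formulas self-realizing. Hiding a structure behind random labels, so that an algorithm can be simulated with fresh ones, is the idea of Shoup's generic group model [Sho97]. Lemma 3.5 combines Freyd's construction of points [Fre72] with the Henkin–Orey argument [Ore56].

The closest earlier models mix number realizability with Kripke or Beth semantics. See van Oosten [vO91], Nakata [Nak26], and Lubarsky–Rathjen [LR13], who treat fan theorems in this way. Our models use one fixed oracle over the classical universe.

### 1.2. Contents

Section 2 recalls oracle realizability. Section 3 proves that subtoposes of $\mathrm{Mod}$ are standard and reduces the converse to toposes with enough global elements. Section 4 constructs the oracle, and Section 5 proves the simulation theorem. Section 6 computes the theory of the resulting subtopos and proves the main results.

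Our metatheory is ZFC. For triposes and realizability toposes, see [vO08].

## 2. Oracle Realizability

### 2.1. Programs

Write $e\cdot n$ for Kleene application. Pairs are coded by Cantor's bijection, and finite sequences are coded bijectively with $0$ for the empty sequence. As in [vO97], we assume $0\cdot n=0$ for all $n$. Put
$$P\Rightarrow Q=\{e:\forall n\in P.\ e\cdot n{\downarrow}\in Q\}.$$

A **potted set** is a pair $A=(A_-;A_+)$ with $A_-\subseteq A_+\subseteq\omega$ and $0\in A_+$. The elements of $A_-$ are *actual* realizers, and those of $A_+$ are *potential* realizers. Conjunction is the componentwise product, and
$$A\to B=\big((A_-\Rightarrow B_-)\cap(A_+\Rightarrow B_+);\ A_+\Rightarrow B_+\big).$$
Quantifiers over nonempty sets are componentwise unions and intersections. A predicate is valid if its values have a common actual realizer. This tripos yields $\mathrm{Mod}$ [vO97]. Omitting the potential parts yields $\mathrm{Eff}$.

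Every subtopos of a tripos topos comes from an LT-modality $j$ on the tripos [vO08, §2.5.4]. Its logic is obtained by inserting $j$ after each $\to$ and $\forall$, and in front of the whole formula.

We regard every number as a **program**, of one of the forms
$$\mathsf{ret}(n)=2n,\qquad\mathsf{ask}(x,c)=2\langle x,c\rangle+1.$$
The first outputs $n$. The second asks the query $x$ and, on receiving $y$, continues as $c\cdot y$.

**Definition 2.1.** Let $F\colon{\subseteq}\,\omega\rightrightarrows\omega$, with $\operatorname{dom}F=\{x:F(x)\neq\emptyset\}$. For $P\subseteq\omega$, let $J_F(P)$ be the least set containing

- $\mathsf{ret}(n)$ for $n\in P$;
- $\mathsf{ask}(x,c)$ for $x\in\operatorname{dom}F$ and $c\in(F(x)\Rightarrow J_F(P))$.

A **potted problem** is such an $F$ together with a potential domain $W\supseteq\operatorname{dom}F\cup\{0\}$. Our potential codomain will always be $\omega$. Let $F_+$ have domain $W$ and constant value $\omega$, and put
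$$j_F(A)=\big(J_F(A_-)\cap J_{F_+}(A_+);\ J_{F_+}(A_+)\big).$$

These are the LT-modalities of [LvO13, Kih23] and [KKKN26, §6.2], with computation trees written as terms. They define $\mathrm{Eff}_F$ and $\mathrm{Mod}_F$. Both toposes are nondegenerate because $J_F(\emptyset)=\emptyset$. We use sequential composition of programs without comment.

### 2.2. Named sets

Work in $\mathrm{Mod}$ or $\mathrm{Mod}_F$. A **named set** is a nonempty set $X$ with pairwise disjoint nonempty sets of names $\|a\|\subseteq\omega$ for $a\in X$. It is an object with equality
$$[a\approx b]=(\|a\|\cap\|b\|;\ \omega).$$
Products of named sets are named by pairs. The natural numbers object is $\omega$ with $\|n\|=\{n\}$ [vO97].

A predicate $\varphi$ on a named set is **flat** if $\varphi(a)_+$ does not depend on $a$.

**Lemma 2.2.** *Let $X$ be a named set.*

1. *Flat predicates are extensional. They are closed under $\land$, $\to$ and quantification over named sets.*
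2. *To realize $\forall P\subseteq X.\ \Phi(P)$, it suffices to give one number realizing $\Phi(\varphi)$ for all flat $\varphi$.*

*Proof.* (1) A projection realizes extensionality. The potential part of each logical operation, and of $j_F$, depends only on the potential parts of its arguments.

(2) Given any $\varphi$, put $\varphi^\flat(a)=(\varphi(a)_-;\bigcup_b\varphi(b)_+)$. The identity realizes $\varphi\to\varphi^\flat$. Conversely, let $\varepsilon$ realize $\varphi(b)\land[b\approx a]\to\varphi(a)$. Given a name $l$ of $a$ and $r\in\varphi^\flat(a)$, use $\varepsilon\cdot\langle r,l\rangle$.

- *Potential.* We have $r\in\varphi(b)_+$ for some $b$, and $[b\approx a]_+=\omega$.
- *Actual.* Take $b=a$.

Thus each element of the power object is equal to the subset defined by a flat predicate, uniformly in a realizer of its existence. ∎

## 3. Standard Toposes

### 3.1. Examples

**Proposition 3.1.** *Nondegenerate Grothendieck toposes are standard. Nondegenerate subtoposes of $\mathrm{Mod}$ are standard and two-valued.*

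*Proof.* In a Grothendieck topos, $N$ is the coproduct of the numerals. This gives (S1), and external well-founded induction gives (S2).

Let $j$ be a nondegenerate modality on $\mathrm{Mod}$. If $A_-=\emptyset$, then $0$ realizes $A\to\bot$, so $j(A)_-=\emptyset$. Hence the subtopos is two-valued. A subobject of $N$ given by $\varphi$ contains the numeral $n$ if $\varphi(n)_-\neq\emptyset$. If there is no such $n$, it is zero. This proves (S1).

We prove (S2) first in $\mathrm{Mod}$. Let $\prec$ be primitive recursive and well-founded, and let $\varphi$ be flat. From a realizer $d$ of $\forall n((\forall m\prec n.\ \varphi(m))\to\varphi(n))$, the recursion theorem computes $r$ with
$$r\cdot n\simeq d\cdot n\cdot\big(\lambda m.\lambda u.\ \text{if }m\prec n\text{ then }r\cdot m\text{ else }0\big).$$
If $d$ is potential, induction along $\prec$ shows that every $r\cdot n$ is defined and lies in the common potential part of $\varphi$. If $d$ is actual, the same induction gives $r\cdot n\in\varphi(n)_-$. Now apply Lemma 2.2.

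Finally, induction in the subtopos is induction in $\mathrm{Mod}$ restricted to $j$-closed predicates. ∎

A **point** of an object $X$ is a morphism $1\to X$. Write $\mathrm{Pt}(X)$ for the set of points.

**Definition 3.2.** A nondegenerate topos is **witnessed** if every nonzero object has a point and every point of $N$ is a numeral. A locally small witnessed topos is **ample** if, for every object $X$:

- (A1) every subset of $\mathrm{Pt}(X)$ is the set of points of a subobject;
- (A2) every relation on $X$ that is well-founded on $\mathrm{Pt}(X)$ is inductive;
- (A3) every sequence of points of $X$ is induced by a morphism $N\to X$.

A witnessed topos with (A2) is standard. It also satisfies $\mathbf{MP}$. To see this, let $(\alpha,n+1)\lhd(\alpha,n)$ when $\alpha$ vanishes up to $n$ but is not identically zero, and prove by $\lhd$-induction that $\alpha\neq 0\to\exists i\,\alpha(i)\ne0$.

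**Proposition 3.3.** *A nondegenerate subtopos of any realizability topos $\mathrm{RT}(A)$ is witnessed and satisfies (A1) and (A2). If $A=K_2$, it is ample.*

*Proof.* The modality satisfies $j(\emptyset)=\emptyset$. Hence the points of $(X,\approx)$ are the equivalence classes of the partial equivalence relation $[x\approx y]\neq\emptyset$. In particular, the subtopos is witnessed.

For (A1), take the predicate equal to $[x\approx x]$ on the chosen classes and empty elsewhere.

For (A2), let $d$ realize the induction step for $P$. The fixed point combinator gives $r$, uniformly in $d$, with $r\,a\simeq d\,a\,(\lambda bu.\,r\,b)$. Induction on points shows that $r\,a\in jP(x)$ whenever $a\in[x\approx x]$.

For (A3), any sequence of elements of $K_2$ is computed on the numerals by one element of $K_2$. ∎

### 3.2. Reasoning with points

A formula $\theta$ is **stable** if $\neg\neg\theta\to\theta$ is valid. An object is **separated** if its equality is stable. The finite types are separated. Separated objects are closed under subobjects, finite products, finite coproducts and dependent products.

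A relation between points is **definable** if it is the set of points of a subobject of the corresponding product.

**Lemma 3.4 (Transfer).** *Let $\mathcal E$ be witnessed.*

1. *If $\theta$ is stable and $\varphi$ is arbitrary, then $\mathcal E\models\forall x(\varphi\to\theta)$ iff every point satisfying $\varphi$ satisfies $\theta$.*
2. *Every definable relation is defined by a stable formula. A first-order combination of definable relations, with quantifiers over points, is defined by the same combination of their stable definitions, written with $\neg,\land,\forall$.*

*Proof.* The topos is two-valued, so $U$ and $\neg\neg U$ have the same points. For (1), if $\{x:\varphi\land\neg\theta\}$ has no point, it is zero. Item (2) follows by induction on the combination. ∎

We always use stable definitions for definable relations. Two-valuedness also implies that every point of a finite coproduct lies in one summand.

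**Lemma 3.5.** *For every standard topos $\mathcal E$, there is a countable witnessed standard topos satisfying all higher-order sentences true in $\mathcal E$. It can be chosen to satisfy $\mathbf{DC}$ if $\mathcal E$ does.*

*Proof.* Let $\mathcal E_0$ be the syntactic topos of the theory of $\mathcal E$ in higher-order arithmetic. It is countable and standard, and it inherits $\mathbf{DC}$.

Condition (S1) passes to a slice over a nonzero object $U$. Indeed, the image in $N$ of a nonzero $V\subseteq U\times N$ meets some numeral $n$, and then $V$ meets $U\times\{n\}$. Dependent choice also passes to slices, since a sequence that follows a fibrewise relation stays in one fibre.

Form a chain $\mathcal E_{i+1}=\mathcal E_i/U_i$ with $U_i\neq0$. By bookkeeping, attend to every object and every point of $N$ that appears along the chain.

- For an object, slice over its current image if that is nonzero.
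- For a point $a$ of $N$, slice over a nonzero truth value $[a=n]$. One exists by (S1).

The colimit is countable, nondegenerate and witnessed. The functors in the chain are logical and preserve $N$, so all higher-order sentences are preserved, including (S2). A total relation in the colimit is already total at some stage, so $\mathbf{DC}$ is preserved too. ∎

## 4. Generic Oracle

From here until Section 6.3, fix a countable witnessed topos $\mathcal E$. Fix also a countable transitive model $M$ of a sufficiently large finite fragment of ZFC with $\mathcal E\in M$.

### 4.1. Tables

**Definition 4.1.** There are three kinds of **rules**. All objects in them are separated.

- A *choice rule* is a relation $R\subseteq X_1\times\dots\times X_n\times Y$ whose domain $\exists y\,R(\vec x,y)$ is stable.
- A *product rule* is a diagram $Y\to X\to Z$ together with its dependent product $\Pi\to Z$. An element of $\Pi$ over $z$ is a section of $Y\to X$ over the fibre $X_z$.
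- The *iteration rule* is a symbol, present only if $\mathcal E\models\mathbf{DC}$. It mentions the object $N^N$.

An **entry** is a rule, the blank symbol $*$, or a pair $(X,a)$ with $X\neq N$ separated and $a\in\mathrm{Pt}(X)$. A **table** is a function $g$ from $\omega$ to entries.

A number $k$ **names** $a\in\mathrm{Pt}(X)$ under $g$ if $g(k)=(X,a)$, or if $X=N$ and $a$ is the numeral $k$.

We read a query as a triple $x=\langle w,k,e\rangle$. Here $w$ is the address of a rule, $k$ supplies names, and $e$ indexes a family of programs. Any assertion about $e\cdot l$ includes that it is defined.

**Definition 4.2.** For a table $g$, **answers** and **runs** are the least relations closed under the following clauses, where $x=\langle w,k,e\rangle$.

- *Programs.* The empty sequence is a run of $\mathsf{ret}(n)$ with output $n$. If $y$ answers $x$ and $s$ is a run of $c\cdot y$ with output $n$, then $y^\frown s$ is a run of $\mathsf{ask}(x,c)$ with output $n$.
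- *Choice.* Suppose $g(w)$ is a choice rule $R$. Then $y$ answers $x$ if $k$ codes names of $\vec a$, $y$ names $b$, and $R(\vec a,b)$ holds.
- *Product.* Suppose $g(w)$ is a product rule. For points $a$ of $X$ and $b$ of $Y$, write $e\colon a\mapsto b$ if, for some name $l$ of $a$, some output of $e\cdot l$ names $b$. Then $y$ answers $x$ if $k$ names a point $z$ of $Z$, $y$ names a point $f$ of $\Pi$ over $z$, and $e\colon a\mapsto f(a)$ for every point $a$ over $z$.
- *Iteration.* Suppose $g(w)$ is the iteration rule. Call a finite sequence $\sigma$ *coherent* if $\sigma(i)$ is a run of $e\cdot(\sigma{\upharpoonright}i)$ for all $i<|\sigma|$. Then $y$ answers $x$ if $y$ names a point of $N^N$ all of whose initial segments are coherent.

Write $g\sqsubseteq g'$ if $g'$ agrees with $g$ wherever $g$ is not blank. The clauses are positive in the nonblank entries, which gives the following.

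**Observation 4.3.** *If $g\sqsubseteq g'$, then answers and runs under $g$ are answers and runs under $g'$.*

**Definition 4.4.** The **safe** programs and **legal** queries are the least sets closed under the following clauses.

- *Programs.* Each $\mathsf{ret}(n)$ is safe. The program $\mathsf{ask}(x,c)$ is safe if $x$ is legal and $c\cdot y$ is safe for every answer $y$ to $x$.
- *Choice.* If $g(w)$ is a choice rule, $x$ is legal when $k$ codes names of a tuple in its domain.
- *Product.* If $g(w)$ is a product rule, $x$ is legal when $k$ names a point $z$ and the following holds for each point $a$ over $z$. The programs $e\cdot l$, for $l$ a name of $a$, are safe; each of their outputs names a point of $Y$ over $a$; and any two of these outputs name the same point.
- *Iteration.* If $g(w)$ is the iteration rule, $x$ is legal when $e\cdot\sigma$ is safe for every coherent $\sigma$.

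We say that $\mathsf{ask}(x,c)$ **consults** the programs $c\cdot y$, $e\cdot l$ and $e\cdot\sigma$ whose safety these clauses require. Consultation is well-founded on safe programs, so each safe program has an ordinal **rank**.

All these notions are absolute for transitive models containing $\mathcal E$ and $g$. Note that the definition does not guarantee that a legal query has an answer. For a product query, an answer exists only if $\mathcal E$ contains the function that $e$ computes. This is the subject of Section 5.

**Definition 4.5.** The **children** of $\mathsf{ask}(\langle w,k,e\rangle,c)$ are $e\cdot l$ and $c\cdot l$ for $l\in\omega$. The **total** programs form the least set that contains each $\mathsf{ret}(n)$, and contains $\mathsf{ask}(x,c)$ whenever all its children are defined and total. Put
$$W=\{\langle w,k,e\rangle: e\cdot l\text{ is total for every }l\}.$$

These definitions do not involve a table, and $0\in W$.

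### 4.2. Levels

An elementary topos need not have an object containing all entries. We therefore show that a safe program uses only finitely many rules.

A **level** $L$ is a finite set of separated objects and rules, which contains $1$ and every object mentioned in its rules. Let $V_L$ be the coproduct of the objects of $L$ other than $N$, one copy of $1$ for each rule in $L$, and one copy of $1$ for $*$. Its points are the entries of level $L$. Let $g_L$ result from $g$ by blanking all other entries.

**Lemma 4.6.** *Let $g$ be a table and $L$ a level.*

1. *A $g_L$-safe program is $g$-safe and has the same runs under both tables.*
2. *Suppose $t$ is $g$-safe but not $g_L$-safe. Then there is $v$ such that $g(v)$ is a rule outside $L$, and blanking $g(v)$ makes $t$ unsafe.*

*Proof.* (1) Use induction on the $g_L$-rank. The rule being queried belongs to $L$, so the relevant names are the same in both tables. The consulted programs have the same runs by the induction hypothesis. For iteration, induction on length then shows that the coherent sequences are the same. So the query is $g$-legal and has the same answers.

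(2) Use induction on the $g$-rank of $t=\mathsf{ask}(\langle w,k,e\rangle,c)$. If $g(w)\notin L$, take $v=w$.

Otherwise, we find a program $t'$ that is not $g_L$-safe and is consulted by $t$ under every table $g'$ with $g'_L=g_L$.

- Suppose some $e\cdot l$ consulted under $g_L$ is not $g_L$-safe. Take this program, choosing the sequence $l$ as short as possible in the case of iteration. By (1), it is consulted under each $g'$.
- Otherwise, (1) shows that the query is $g_L$-legal and has the same answers under each $g'$. Hence $c\cdot y$ is not $g_L$-safe for one of these answers $y$. Take this program.

The program $t'$ is $g$-safe of smaller rank. The position $v$ given by the induction hypothesis for $t'$ works for $t$. ∎

### 4.3. Genericity

A **column of level $L$** is a sequence of entries induced by a morphism $N\to V_L$. Let $C_L$ be the set of these, and let $C=\bigcup_LC_L$. We identify a table $g$ with the sequence whose $i$th term is $n\mapsto g(\langle i,n\rangle)$.

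A table is **generic** if it is an element of $C^\omega$ that is $M$-generic for the poset $C^{<\omega}$. Define **$L$-generic** in the same way from $C_L$. Such tables exist because $M$ is countable. We use three elementary facts about this forcing.

- Every entry occurs in a generic table. Every entry of level $L$ occurs in an $L$-generic table.
- Replacing finitely many columns by other members of $C$ preserves genericity, and likewise for $C_L$.
- If $g$ is generic, then $g_L$ is $L$-generic, because blanking is a surjection $C\to C_L$ in $M$.

**Lemma 4.7.** *If $g$ is generic and $t$ is $g$-safe, then $t$ is $g_L$-safe for some $L$.*

*Proof.* Finitely many initial columns of $g$ force that $t$ is safe. Choose $L$ so that they lie in $C_L$. If $t$ is not $g_L$-safe, take $v$ from Lemma 4.6(2). It lies outside those columns. Blanking it gives a generic table with the same initial columns under which $t$ is unsafe, a contradiction. ∎

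## 5. Simulation

This section proves the central result.

**Theorem 5.1.** *Let $g$ be generic.*

1. *If $\mathcal E$ is standard, every total $g$-safe program has a run.*
2. *If $M$ satisfies that $\mathcal E$ is ample, every $g$-safe program has a run.*

By Lemma 4.7 and Observation 4.3, it suffices to prove this for $L$-generic tables. Fix $L$, and let $h$ range over $L$-generic tables.

### 5.1. Conditions

Let $\mathbb P$ be the object of $\mathcal E$ consisting of those $p\in(V_L+1)^N$ whose domain, as a partial function into $V_L$, is contained in $\{\langle i,n\rangle:i<m\}$ for some $m$. Its elements are **conditions**. Their domains are decidable.

For a point $p$ of $\mathbb P$, write $p\Vdash\theta$ if $\theta$ holds for every $h\supseteq p$. Finite sequences of whole columns are dense in $\mathrm{Pt}(\mathbb P)$, so this is the usual forcing relation. It commutes with conjunction and with universal quantification over points. Moreover,
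$$p\Vdash h(k)=v\iff p(k)=v,\qquad p\Vdash\neg\theta\iff\text{no }q\supseteq p\text{ forces }\theta.\tag{1}$$

The next lemma says that the value computed by a legal product query does not depend on which fresh names are used.

**Lemma 5.2.** *Suppose $p\Vdash$ "$\langle w,k,e\rangle$ is legal", where $p(w)$ is a product rule and $k$ names $z$ under $p$. Let $a$ be a point over $z$. Assume that $e\cdot l$ has a run under $h$ whenever $h\supseteq p$ and $l$ names $a$ under $h$. If some $q\supseteq p$ forces $e\colon a\mapsto b$, then so does $p$.*

*Proof.* Let $h_1\supseteq p$, and choose $m$ so that the first $m$ columns contain the domain of $q$. Obtain $h$ from $h_1$ by replacing these columns with $p$ padded by blanks. Obtain $h_0$ in the same way from $q$. All three tables are $L$-generic and extend $p$, and $h\sqsubseteq h_0,h_1$.

By the assumption and legality, $e\colon a\mapsto b'$ holds under $h$ for some $b'$. By Observation 4.3, it holds under $h_0$ and $h_1$. Under $h_0$ we also have $e\colon a\mapsto b$, so legality gives $b=b'$. ∎

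The following definitions are made inside $\mathcal E$. A **supply** for $p$ is a strictly increasing $T\colon N\to N$ whose range lies in finitely many columns and is disjoint from $\operatorname{dom}p$. We identify $T$ with its range, which is decidable. It splits into disjoint supplies
$$T_i(n)=T(\langle i,n\rangle).$$
We say that $q$ **extends $p$ within $T$** if $p\subseteq q$ and $\operatorname{dom}q\subseteq\operatorname{dom}p\cup T$.

### 5.2. Total programs

*Proof of Theorem 5.1(1).* We show, by external induction on a total program $t_0$, that $t_0$ has a run under every $h$ for which it is safe. Let $D$ consist of $t_0$ and its descendants under the child relation. The induction hypothesis applies to all children of members of $D$. Hence the assumption on runs in Lemma 5.2 holds for the query of any member of $D$.

**Step 1: Induction on $D$ inside $\mathcal E$.**

Every true $\Pi^0_2$ sentence $\forall m\exists n\,\theta(m,n)$ holds in $\mathcal E$. Indeed, apply (S2) to the relation with $\langle m,n+1\rangle\prec\langle m,n\rangle$ when $\theta(m,i)$ fails for all $i\le n$.

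Consider the tree of finite sequences of halting computations that witness a chain of children starting at $t_0$. It is primitive recursive and well-founded. Define $D$ inside $\mathcal E$ as the image of this tree under the map taking a chain to its last program. This subobject has the correct points.

By (S2) for the tree, the child relation is inductive on $D$. The assertion that all children of members of $D$ are defined is a true $\Pi^0_2$ sentence, so it holds in $\mathcal E$.

**Step 2: Definability of forcing.**

Definitions 4.2 and 4.4 express the safety and the runs of $t\in D$ by fixed first-order formulas. These use only the safety and runs of the children of $t$, equations $h(k)=v$, and definable relations. Since $L$ is finite, their quantifiers range over the points of finitely many objects.

By (1), the relations
$$p\Vdash\text{“}t\text{ is safe”},\qquad p\Vdash\text{“}s\text{ is a run of }t\text{ with output }n\text{”}$$
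therefore satisfy a recursion along the child relation, given by first-order formulas over points.

Write these formulas with $\neg,\land,\forall$ and read them in $\mathcal E$. Recursion along an inductive relation is valid in any topos, so they define stable predicates. By Lemma 3.4 and external induction on $t$, these predicates define the two forcing relations. Forcing for legality, answers, coherence and $e\colon a\mapsto b$ is then definable as well, uniformly for the query of $t\in D$.

From now on, $\Vdash$ also denotes these internal predicates. The words "by transfer" mean that an implication with a stable conclusion is checked on points, using Lemma 3.4(1).

**Step 3: The internal induction.**

We prove the following in $\mathcal E$, by induction on $t\in D$.

> $(\star)$ If $p\Vdash$ "$t$ is safe" and $T$ is a supply for $p$, then there are $s,n$ and an extension $q$ of $p$ within $T$ such that $q\Vdash$ "$s$ is a run of $t$ with output $n$".

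For $t=\mathsf{ret}(n)$, take $q=p$. Let $t=\mathsf{ask}(x,c)$ with $x=\langle w,k,e\rangle$. It suffices to find $y$ and an extension $p'$ of $p$ within $T\setminus T_1$ such that
$$p'\Vdash\text{“}y\text{ answers }x\text{”}.\tag{2}$$
Then $p'$ forces that $c\cdot y$ is safe, by transfer. Apply the induction hypothesis with the supply $T_1$, and prefix $y$ to the resulting run.

Positions outside $\operatorname{dom}p$ can be made blank. So, by transfer, $p(w)$ is a rule, and the names that this rule requires of $k$ are already names under $p$. Both conclusions are decidable, since they concern membership in summands of $V_L+1$. We may thus distinguish the finitely many rules and read off the named elements.

To *record* an element $b$ means to write it at position $y=T_0(0)$. If its object is $N$, we write nothing and put $y=b$.

- *Choice.* By transfer, the named tuple $\vec a$ lies in the stable domain of $R$. Take $b$ with $R(\vec a,b)$ and record it. Then (2) holds by transfer.

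- *Product.* Let $k$ name $z$. We claim that
$$\forall a\in X_z\ \exists!b\in Y_a.\quad p\Vdash e\colon a\mapsto b.\tag{3}$$
Given $a$, extend $p$ by writing $a$ at $l=T_2(0)$. If $X=N$, just put $l=a$. By transfer, the resulting condition forces that $e\cdot l$ is safe. The induction hypothesis, with supply $T_3$, gives a further extension $q$ forcing a run of $e\cdot l$ with some output $n$.

  Since $q$ forces that $x$ is legal, transfer shows that $n$ names an element $b\in Y$ under $q$, that $b$ lies over $a$, and that $q\Vdash e\colon a\mapsto b$. By transfer of Lemma 5.2, $p\Vdash e\colon a\mapsto b$. Uniqueness follows from legality by transfer, because $Y$ is separated. This proves (3).

  Unique choice now gives $f\in\Pi$ over $z$ such that $p\Vdash e\colon a\mapsto f(a)$ for all $a\in X_z$. Obtain $p'$ from $p$ by recording $f$. Then (2) holds by transfer.

- *Iteration.* Consider pairs $(q,\sigma)$ such that $q$ extends $p$ within $\bigcup_{i<|\sigma|}T_{i+2}$ and forces that $\sigma$ is coherent. For such a pair, $q$ forces that $e\cdot\sigma$ is safe. The induction hypothesis, with supply $T_{|\sigma|+2}$, gives another such pair $(q',\sigma^\frown s)$ in which $q'$ extends $q$ within that supply.

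  By $\mathbf{DC}$ in $\mathcal E$, there is a sequence $(q_i,\sigma_i)$ of successive extensions starting from $p$ and the empty sequence. The union of the $q_i$ is a condition: its value at a position in $T_{i+2}$, or the absence of a value there, is settled by $q_{i+1}$. Obtain $p'$ from this union by recording $\alpha=\bigcup_i\sigma_i$. Since $p'$ forces that each $\alpha{\upharpoonright}i$ is coherent, (2) holds by transfer.

This proves $(\star)$.

**Step 4: Conclusion.**

Let a point $p$ force that $t_0$ is safe, and take an unused column as a supply. Since $\mathcal E$ is witnessed, $(\star)$ yields a point $q\supseteq p$ forcing that $t_0$ has a run. Such conditions are therefore dense below any condition that forces the safety of $t_0$. Genericity completes the external induction. ∎

### 5.3. Partial programs

*Proof of Theorem 5.1(2).* All the forcing relations we need belong to $M$, including those that mention ranks. By (A1) they are definable, which replaces Step 2.

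We use external induction on ordinals $\beta\in M$ to show that, under every $h$, every safe program of rank at most $\beta$ has a run. This suffices, since ranks under $h$ are ordinals of $M[h]$. For the query of a program of rank at most $\beta$, the induction hypothesis supplies the runs required by Lemma 5.2.

Let $Q$ be the object of triples $(t,p,T)$ such that $T$ is a supply for $p$ and $p$ forces that $t$ is safe of rank at most $\beta$. Put $(t',p',T')\lhd(t,p,T)$ if

- $p'$ extends $p$ within $T$, and $T'\subseteq T$;
- $p'\Vdash\operatorname{rank}(t')<\operatorname{rank}(t)$.

We claim that $\lhd$ is well-founded on points in $M$. Otherwise, $M$ contains a descending sequence $(t_i,p_i,T^i)$. The domain of $\bigcup_ip_i$ is contained in $\operatorname{dom}p_0\cup T^0$, so it lies in finitely many columns. By (A3), this union is a point of $\mathbb P$. Any $h$ extending it gives a descending sequence of ordinals, which is impossible. By (A2), $\lhd$ is inductive.

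Now prove the conclusion of $(\star)$ for $(t,p,T)\in Q$ by $\lhd$-induction, exactly as in Step 3. Every appeal to the induction hypothesis there uses an extension $p'$ within $T$, a supply contained in $T$, and a child that $p'$ forces to be consulted by $t$. By transfer, that child is not undefined, so it is defined by $\mathbf{MP}$. By transfer again, the new triple belongs to $Q$ and is $\lhd$-smaller. Step 4 is unchanged. ∎

## 6. Realizability

Assume that $\mathcal E$ is standard, and fix a generic table $g$. Define a potted problem with potential domain $W$ by
$$F(x)=\begin{cases}\{y:y\text{ answers }x\}&\text{if }x\in W\text{ is legal},\\ \emptyset&\text{otherwise.}\end{cases}$$
Applying Theorem 5.1(1) to $\mathsf{ask}(x,0)$ shows that $\operatorname{dom}F$ consists of *all* legal queries in $W$. Comparing the inductive definitions now gives the following.

**Observation 6.1.** *The set $J_{F_+}(\omega)$ is the set of total programs. A program in $j_F(A)_+$ belongs to $j_F(A)_-$ iff it is safe and all its outputs lie in $A_-$.*

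### 6.1. Finite types

**Theorem 6.2.** *$\mathrm{Mod}_F$ and $\mathcal E$ satisfy the same finite-type sentences.*

*Proof.* For a separated object $X$ with a point, let $\widetilde X$ be the set $\mathrm{Pt}(X)$ named according to $g$. Every rule occurs in $g$, so a realizer may contain the addresses of any finitely many rules. We use them in two ways.

*Choice.* Let $w$ be an address of a choice rule $R$. Ask $\langle w,k,0\rangle$ and return the answer.

- *Potential.* This program is total for every $k$.
- *Actual.* From names of a tuple $\vec a$ in the domain of $R$, it produces a name of some $b$ with $R(\vec a,b)$.

*Abstraction.* Let $w$ be an address of a product rule. Ask $\langle w,k,e\rangle$ and return the answer.

- *Potential.* This program is total whenever every $e\cdot l$ is total.
- *Actual.* Suppose also that $k$ names $z$, and that for each $a$ over $z$ there is $b_a$ over $a$ such that $e$ safely converts every name of $a$ into names of $b_a$. Then the query is legal, and each answer names a section $f$ with $f(a)=b_a$ for all $a$.

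By choice, all morphisms between separated objects are tracked, and names of pairs can be formed and taken apart. Thus $X\mapsto\widetilde X$ is a functor preserving finite products. By our convention on numerals, $\widetilde N$ is the natural numbers object.

**Exponentials.** Let $X,Y$ be finite types. Evaluation induces a morphism
$$\widetilde{Y^X}\longrightarrow\widetilde Y^{\widetilde X}.$$
It is monic, because two points of $Y^X$ that agree on points are equal by transfer.

To show that it is epic, it suffices by Lemma 2.2 to treat a flat relation $G$ on $\widetilde X\times\widetilde Y$, given a realizer that $G$ is functional. From this realizer, compute $r$ realizing $\forall a\exists b\,G(a,b)$. Let $e\cdot l$ run $r\cdot l$, extract the name of $b$, and form a name of $(a,b)$. Apply abstraction for $X\times Y\to X\to1$.

- *Potential.* Every number is a potential name, so every $e\cdot l$ is total.
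- *Actual.* For each $a$ there is exactly one $b_a$ with $G(a,b_a)_-\neq\emptyset$. We obtain a name of $f\in\mathrm{Pt}(Y^X)$ with $f(a)=b_a$.

The second component of the output of $r\cdot l$ then realizes $G(a,f(a))$ when $l$ names $a$. It is also correct on potential realizers, because $G$ is flat. So the morphism is an isomorphism, and the functor preserves all finite types.

**Formulas.** Let $Z$ be a finite product of finite types, and let $U\subseteq Z$. Then $U$ is separated. Define a flat predicate on $\widetilde Z$ by
$$\widetilde U(z)=(\{k:k\text{ names }z\text{ as a point of }U\};\ \omega),$$
with empty actual part if $z\notin U$. We show by induction that, if a formula defines $U$ in $\mathcal E$, then it defines $\widetilde U$ in $\mathrm{Mod}_F$. A name of $z$ is available in both directions. Since $\lor$ and $\bot$ are definable from the other connectives using $N$, the following cases suffice.

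- *Equality.* Here $U$ is stable, so choice converts a name of $z\in U$ as a point of $Z$ into a name as a point of $U$. Conversely, evaluate either side of the equation.
- *Conjunction.* The condition that an element of $U$ and an element of $V$ have the same image in $Z$ is stable. So choice converts $\widetilde U(z)\land\widetilde V(z)$ into $\widetilde{U\cap V}(z)$. The two inclusions give the converse.
- *Existence.* For $V\subseteq Z\times X$, use choice for the projection $V\to\exists_XV$ and for its converse relation, which is total. The projection $V\to X$ supplies a name of the witness.
- *Implication.* Given a realizer of $\widetilde U(z)\to\widetilde V(z)$, the conjunction case produces an index $e$ converting $\widetilde U(z)$ into $\widetilde{U\cap V}(z)$. Apply abstraction for $U\cap V\to U\to Z$, whose dependent product is the implication from $U$ to $V$. For the converse, use the conjunction case and modus ponens in $\mathcal E$.
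- *Universal quantification.* Given a realizer of $\forall a\,\widetilde V(z,a)$, apply abstraction for $V\to Z\times X\to Z$. For the converse, use the morphism $\forall_XV\times X\to V$.

All predicates $\widetilde U$ have potential part $\omega$. Hence, in both uses of abstraction, a potential realizer yields an index $e$ with every $e\cdot l$ total. Each conversion is thus correct on potential realizers too.

For a sentence, $Z=1$. Then $\widetilde U$ has an actual realizer iff $U$ has a point, that is, iff the sentence holds in $\mathcal E$. ∎

### 6.2. Dependent choice

Theorem 6.2 transfers only the finite-type instances of $\mathbf{DC}$. The topos $\mathrm{Mod}_F$ has many other relations, including relations that refer to the names themselves. The iteration rule handles all of them.

**Theorem 6.3.** *If $\mathcal E\models\mathbf{DC}$, then $\mathrm{Mod}_F\models\mathbf{DC}$.*

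*Proof.* Let $R$ be a total relation on an arbitrary object $(X,\approx)$. Fix a realizer $r$ of
$$[x\approx x]\to j_F\Big(\bigcup_y R(x,y)\land[y\approx y]\Big).$$

*Construction.* Let $x\in X$ and $a\in[x\approx x]_+$. For every finite sequence $\sigma$, we define $x_\sigma\in X$ and $a_\sigma\in[x_\sigma\approx x_\sigma]_+$, starting with $x$ and $a$ at the empty sequence.

Given $\sigma$ and a code $s$ of a finite sequence, execute $r\cdot a_\sigma$, responding to its queries with the terms of $s$ followed by zeros. This program is total, so it reaches an output $\langle\rho_{\sigma^\frown s},a_{\sigma^\frown s}\rangle$. Choose $x_{\sigma^\frown s}$ so that this output potentially realizes
$$R(x_\sigma,x_{\sigma^\frown s})\land[x_{\sigma^\frown s}\approx x_{\sigma^\frown s}],$$
and actually realizes it if possible. The numbers $a_\sigma$ and $\rho_\sigma$ are computable from $a$ and $\sigma$.

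Put $e\cdot\sigma=r\cdot a_\sigma$, and ask $\langle w,0,e\rangle$, where $w$ is an address of the iteration rule.

- *Potential.* Every $e\cdot\sigma$ is total, so the query lies in $W$.
- *Actual.* If $a$ is actual, induction on length shows that $a_\sigma$ and $\rho_\sigma$ are actual for coherent $\sigma$. So the query is legal. Each answer names some $\alpha\in N^N$ whose initial segments are coherent.

Define a predicate on $N\times X$ by
$$H(\sigma,y)_+=\{\langle\tau,u\rangle:\tau\in\omega,\ u\in[x_\tau\approx y]_+\},$$
$$H(\sigma,y)_-=\{\langle\sigma,u\rangle:\sigma\text{ is coherent},\ u\in[x_\sigma\approx y]_-\}.$$

*Verification.* The following realizers are computed from $a$ and the answer. They are potential for potential data and actual for actual data.

- *$H$ is strict and extensional.* Use symmetry and transitivity of $\approx$, and the fact that $H(\sigma,y)_+$ does not depend on $\sigma$.
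- *$H(0,x)$.* Use $\langle0,a\rangle$.
- *$\forall n\exists y\,H(\alpha{\upharpoonright}n,y)$.* Compute $\tau=\alpha{\upharpoonright}n$ by a choice query, and use $\langle\tau,a_\tau\rangle$.
- *$H(\sigma,y)\land H(\sigma,y')\to y\approx y'$.* Given $\langle\tau,u\rangle$ and $\langle\tau',u'\rangle$, use symmetry and transitivity if $\tau=\tau'$. Otherwise return $0$.
- *$H(\sigma,y)\land H(\sigma^\frown s,y')\to R(y,y')$.* Given the same data, if $\tau'$ is a one-step extension of $\tau$, transport $\rho_{\tau'}$ along $u$ and $u'$. Otherwise return $0$.

The cases that return $0$ never arise for actual realizers.

Thus $\mathrm{Mod}_F$ satisfies that, for every $x\in X$, there are $H$ and $\alpha$ with these properties. Internally, let $f(n)$ be the unique $y$ with $H(\alpha{\upharpoonright}n,y)$. This is the required sequence. ∎

### 6.3. Proof of Main Theorems

*Proof of Theorem 1.2.* The implication (1)⇒(2) is immediate, and (2)⇒(3) is Proposition 3.1. For (3)⇒(1), Lemma 3.5 gives a countable witnessed standard topos satisfying $\Theta$. Choose $M$ containing it, and apply Theorem 6.2. Lemma 3.5 and Theorem 6.3 preserve $\mathbf{DC}$. ∎

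*Proof of Theorem 1.3.* Pass to a small full subcategory that contains $N$ and is closed, up to isomorphism, under finite products, power objects and subobjects. It is an ample topos with the same finite-type theory, and it inherits $\mathbf{DC}$.

Take a countable elementary submodel, containing this topos, of a level $V_\kappa$ given by reflection. Let $M$ be its transitive collapse, and replace $\mathcal E$ by its image in $M$. The new $\mathcal E$ is countable, witnessed, and ample in the sense of $M$. It has the same finite-type theory and again inherits $\mathbf{DC}$.

For a generic $g$, let $F(x)$ be the set of answers to $x$ when $x$ is legal, and empty otherwise. By Theorem 5.1(2), $\operatorname{dom}F$ is the set of all legal queries. So $J_F(P)$ is the set of safe programs whose outputs all lie in $P$.

The proofs of Theorems 6.2 and 6.3 now apply to $\mathrm{Eff}_F$ with the potential parts omitted. In the latter proof, $x_\sigma$, $a_\sigma$ and $\rho_\sigma$ are needed only for coherent $\sigma$, where they are defined. ∎

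### 6.4. Applications

Let $\mathbf H$ be intuitionistic higher-order arithmetic extended by the induction axioms (S2) and by the following rule, for $\varphi$ with one free number variable:
$$\frac{\neg\varphi(0)\qquad\neg\varphi(1)\qquad\neg\varphi(2)\qquad\cdots}{\forall n\,\neg\varphi(n)}.$$

**Corollary 6.4.** *A set of finite-type sentences holds in some $\mathrm{Mod}_F$ iff it is consistent in $\mathbf H$. A finite-type sentence $\varphi$ holds in every subtopos of $\mathrm{Mod}$ iff $\mathbf H\vdash\neg\neg\varphi$. The set of these sentences is $\Pi^1_1$-complete.*

*Proof.* The theory of a standard topos is consistent and closed under $\mathbf H$. Conversely, the syntactic topos of such a theory is standard. So the first assertion is Theorem 1.2.

The deduction theorem holds for $\mathbf H$, because $\psi\to\neg\varphi(n)$ is equivalent to $\neg(\psi\land\varphi(n))$. The second assertion follows by applying the first to $\neg\varphi$ and using two-valuedness.

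Derivability is a positive arithmetical induction from a $\Pi^1_1$ set of axioms, so it is $\Pi^1_1$. For hardness, let $S$ be a primitive recursive tree, and consider $\forall\alpha\,\neg\forall n\,(\alpha{\upharpoonright}n\in S)$. If $S$ is well-founded, this follows from (S2). Otherwise, its negation holds in the standard topos of sets. ∎

**Corollary 6.5.**

1. *Some $\mathrm{Eff}_F$ satisfies $\mathbf{DC}$ and the intuitionistic analysis of Kleene–Vesley, including its schemata of bar induction, the fan theorem and continuous choice.*
2. *Some $\mathrm{Mod}_F$ satisfies $\mathbf{DC}$, $\neg\mathbf{MP}$, and Kripke's schema $\exists\alpha\,(\varphi\leftrightarrow\exists n\,\alpha(n)\neq0)$ for all finite-type formulas $\varphi$.*

*Proof.* (1) The Kleene–Vesley axioms are function realizable [KV65], so they hold in $\mathrm{RT}(K_2)$. This topos also satisfies $\mathbf{DC}$; see [vO08]. Apply Theorem 1.3.

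(2) Apply Theorem 1.2 to sheaves on Baire space. Every open cover of an open set has a disjoint open refinement, which gives $\mathbf{DC}$. Every open set is a countable union of clopen sets, which gives Kripke's schema. Applying the schema to the complement of a point refutes $\mathbf{MP}$ on each neighbourhood of that point. ∎

Questions 1 and 2 of [KKKN26] concern the oracles
$$G_1=\Sigma_1\text{-}\mathsf C_{1/\omega},\qquad G_2=G_1+\Pi_1\text{-}\mathsf C_{\geq1/2}.$$
They ask whether $\mathrm{Mod}_{G_1}$ is equivalent to $\mathrm{Eff}$, and whether $\mathrm{Mod}_{G_2}$ is equivalent to the Lifschitz topos, which is a subtopos of $\mathrm{Eff}$ [vO08].

**Corollary 6.6.** *Neither $\mathrm{Mod}_{G_1}$ nor $\mathrm{Mod}_{G_2}$ is equivalent to any subtopos of $\mathrm{Eff}$.*

*Proof.* Consider sheaves on the Stone space of an atomless complete Boolean algebra with the countable chain condition. The space is extremally disconnected, so $\mathbf{WLEM}$ holds, and hence $\mathbf{LLPO}$. The primitive recursive Markov principle $\mathbf{MP}_{\rm PR}$ holds in every Grothendieck topos.

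Each nonempty clopen set $U$ contains disjoint nonempty clopen sets $U_0,U_1,\dots$ whose union is dense in $U$. By compactness they do not cover $U$. The binary sequence with $[\alpha(n)=1]=U_n$ is therefore a counterexample to $\mathbf{MP}$ over $U$. So $\neg\mathbf{MP}$ holds.

By Theorem 1.2, some $\mathrm{Mod}_F$ satisfies $\mathbf{MP}_{\rm PR}+\mathbf{LLPO}+\neg\mathbf{MP}$. By [KKKN26, §§7.1–7.2], $F$-realizability of $\mathbf{MP}_{\rm PR}$ and $\mathbf{LLPO}$ gives total multi-query reductions of the two summands of $G_2$ to $F$. By [KKKN26, §6.2], $\mathrm{Mod}_F$ is then a subtopos of both $\mathrm{Mod}_{G_i}$. However, every subtopos of $\mathrm{Eff}$ satisfies $\mathbf{MP}$, by Proposition 3.3. ∎

## 7. Future Works

For the effective topos, Proposition 3.3 gives a necessary condition on a theory and Theorem 1.3 gives a sufficient one. They differ by (A3), which we used to take the union of an infinite sequence of conditions.

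**Question 1.** Is there an analogue of Corollary 6.4 for the subtoposes of $\mathrm{Eff}$?

Theorem 1.2 shows that oracles with secret inputs, the bilayer problems of [KKKN26], realize no finite-type theories beyond those realized by ordinary potted problems. They do matter for principles that quantify over all propositions.

**Question 2.** Which sentences of second-order propositional logic hold in some nondegenerate subtopos of $\mathrm{Mod}$?
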